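\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Short Proofs of the Minimax Risk Bounds and Uniform Convergence Rates for Nonparametric Dyadic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that each of $N$ randomly sampled units has a regressor $X_i\in\RR^d$, and that each ordered pair of units has an outcome $Y_{ij}$. Graham, Niu and Powell showed that a $\beta$-smooth regression function $\EE[Y_{ij}|X_i,X_j]$ cannot be estimated faster than $N^{-\beta/(2\beta+d)}$ at a point, or faster than $(\ln N/N)^{\beta/(2\beta+d)}$ uniformly. They also showed that kernel regression attains the uniform rate.

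We give short, self-contained proofs of both findings. The two lower bounds come from a single application of the Cauchy--Schwarz inequality, after a shift of the unit effects. The upper bound comes from symmetrization and a quadratic inequality, with no concentration inequality for $U$-statistics. It holds under a weaker bandwidth condition, which admits the optimal bandwidth for every $\beta>0$ when the outcome has enough moments.
\end{abstract}

\section{Introduction}

Consider a random sample of $N$ units with regressors $X_1,\ldots,X_N\in\RR^d$, together with an outcome $Y_{ij}$ for every ordered pair $i\neq j$. Two outcomes may be dependent whenever they involve a common unit. Writing $W_{ij}=(X_i,X_j)$, the object to be estimated is
\begin{equation}
g(w)=\EE[Y_{ij}\,|\,W_{ij}=w],\qquad w\in\RR^{2d}.
\end{equation}
\citet{gnp}, henceforth GNP, found that the best attainable rates are those of an i.i.d.\ problem with $N$ observations and $d$ regressors, although there are $N(N-1)$ outcomes and $g$ has $2d$ arguments.

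This paper contains two arguments. The first proves GNP's main theorem, the minimax lower bound, both at a point and under the supremum norm. The second proves their uniform convergence rate for the Nadaraya--Watson (NW) estimator. Neither uses any result from GNP or any i.i.d.\ minimax theorem.

The i.i.d.\ rates are due to \citet{stone80,stone82}; \citet{tsybakov} is a textbook account. The only proof of the dyadic lower bound known to us is that of GNP. It bounds Kullback--Leibler divergences through the $N(N-1)\times N(N-1)$ error covariance matrix, and then uses Le Cam's method at a point and Fano's method for the supremum norm. GNP's upper bound adapts \citet{hansen}. It combines a Hoeffding decomposition, Bernstein's inequality and an extension of an inequality of \citet{arcones} for degenerate $U$-statistics. \citet{ding} takes a similar route for outcomes attached to larger groups of units. \citet{cfu} treat the related problem of dyadic density estimation.

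Our ingredients are not new. The additive hypotheses in the lower bound are GNP's, as is the observation that they act on the data by shifting the unit effects. Bounding the second moment of an averaged likelihood ratio is a standard device in minimax testing, associated with Ingster \citep[see][]{ingster}. In the upper bound, truncation and discretization are as in \citet{hansen}. Symmetrization for exchangeable arrays was developed by \citet{ddg} and \citet{cks}, and our random split of the units is the usual decoupling trick \citep[Section 6.1]{vershynin}. Bounding a symmetrized sum of squares in terms of itself is also an old idea \citep{ginezinn,rudelson}. What we add is the observation that these few tools suffice.

\section{Lower Bounds on the Minimax Risk}

The data are the $X_i$ and the $Y_{ij}$. An estimator $\hat g_N$ is any function on $\RR^{2d}$ computed from them, and the losses below are assumed measurable. For $S\subset\RR^{2d}$ put $\|g\|_S=\sup_{w\in S}|g(w)|$.

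\begin{definition}[\textsc{H\"older Class}]
Fix $\beta,L>0$ and let $l$ be the largest integer strictly below $\beta$. A function belongs to $\Sigma(\beta,L)$ if it is $l$ times differentiable and each of its partial derivatives $D^tg$ of order $l$ obeys $|D^tg(w)-D^tg(w')|\leq L\|w-w'\|_\infty^{\beta-l}$ for all $w,w'$.
\end{definition}

The following is Theorem 2.1 of GNP.

\begin{theorem}[\textsc{Minimax Risk Lower Bound}]\label{thm:lower}
Let the $X_i$ be i.i.d.\ with density $f\leq B_3$, and let
\[
Y_{ij}=g(W_{ij})+U_i+U_j+V_{ij},\qquad i\neq j,
\]
where the $U_i$ and $V_{ij}$ are standard normal, independent of each other and of the regressors. There are positive constants $c_1=c_1(\beta,L,d,B_3)$ and $c_2=c_2(\beta,L,d)$ for which the following hold.
\begin{enumerate}
\item[(i)] For every $w\in\RR^{2d}$,
\[
\liminf_{N\to\infty}\ \inf_{\hat g_N}\sup_{g\in\Sigma(\beta,L)}
N^{\frac{2\beta}{2\beta+d}}\,\EE_g\big(\hat g_N(w)-g(w)\big)^2\geq c_1 .
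\]
\item[(ii)] For $S=[0,1]^{2d}$, and therefore for $S=\RR^{2d}$,
\[
\liminf_{N\to\infty}\ \inf_{\hat g_N}\sup_{g\in\Sigma(\beta,L)}
\Big(\frac{N}{\ln N}\Big)^{\frac{2\beta}{2\beta+d}}\,\EE_g\|\hat g_N-g\|_S^2\geq c_2 .
\]
For $S=\RR^{2d}$ the minimax risk is in fact infinite for every $N$.
\end{enumerate}
\end{theorem}

The proof, given in the appendix, compares $g=0$ with $M$ alternatives $k_m(x)+k_m(x')$, where the $k_m$ are bumps with disjoint supports. Passing to the $m$th alternative is the same as replacing $U_i$ by $U_i+k_m(X_i)$, so a likelihood ratio can be written down at once. Disjoint supports make these ratios uncorrelated. Their average therefore has second moment at most $2$, provided that each has second moment at most $M+1$. Cauchy--Schwarz then shows that no estimator can separate zero from all the alternatives. Taking $M=1$ gives (i), and taking $M$ of polynomial size gives the logarithm in (ii).

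GNP describe both constants as depending only on $\beta$ and $L$, although those produced by their proof also involve $d$ and, in (i), $B_3$. Their version of (ii), which concerns all of $\RR^{2d}$, holds with any constant by the last sentence of the theorem. For (i), a separate note in the appendix shows that the dependence on $d$ can be removed and that the dependence on $B_3$ cannot.

The proof never uses the distribution of the $V_{ij}$. With $L/p$ in place of $L/2$, it also applies unchanged to outcomes on $p$-tuples with errors $U_{i_1}+\cdots+U_{i_p}+V_{i_1\ldots i_p}$. This gives, for Gaussian unit effects, the extension to $p\geq3$ that \citet{ding} leaves open.

\section{Kernel Estimator of Dyadic Regression}

We now allow the general model $Y_{ij}=H(X_i,X_j,U_i,U_j,V_{ij})$. The $(X_i,U_i)$ are i.i.d. The pairs $(V_{ij},V_{ji})$, $i<j$, are i.i.d.\ and independent of them. As in GNP, all the $(W_{ij},Y_{ij})$ have the same distribution. Let $f_W(x,x')=f(x)f(x')$, and let $\|\cdot\|$ be any fixed norm on $\RR^{2d}$. Given a kernel $K$ and bandwidths $h_N\to0$, define
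\begin{equation}
\hat\Psi_N(w)=\frac{1}{N(N-1)h_N^{2d}}\sum_{i\neq j}Y_{ij}\,K\Big(\frac{W_{ij}-w}{h_N}\Big).
\end{equation}
Let $\hat f_N$ be the same average with $1$ in place of $Y_{ij}$. The NW estimator is $\hat g_N=\hat\Psi_N/\hat f_N$.

\subsection{Uniform Convergence}

\begin{assumption}[\textsc{Model}]\label{a:model}
For all $x$ and $w$, $f(x)\leq B_3$ and $\EE[Y_{12}^2|W_{12}=w]f_W(w)\leq B_4$. For some $s>2$, $\EE|Y_{12}|^s<\infty$.
\end{assumption}

\begin{assumption}[\textsc{Kernel, Part A}]\label{a:kernel}
$K$ is Lipschitz, $|K|\leq K_{\max}$ and $\int|K|\leq B_1$. For all $x\in\RR^d$, both $\int|K(x,x')|\,dx'$ and $\int|K(x',x)|\,dx'$ are at most $B_2$.
\end{assumption}

These conditions are a subset of GNP's. (They display the bound $B_2$ for one argument of $K$, and use it for both.) Set
\[
a_N=\Big(\frac{\ln N}{Nh_N^d}\Big)^{1/2}.
\]

\begin{theorem}[\textsc{Uniform Convergence}]\label{thm:upper}
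Let Assumptions \ref{a:model} and \ref{a:kernel} hold, and suppose that
\begin{equation}\label{eq:band}
a_N^{s-2}=O(h_N^{2d}).
\end{equation}
Then, for every $q>0$,
\[
\EE\sup_{\|w\|\leq N^q}\big|\hat\Psi_N(w)-\EE\hat\Psi_N(w)\big|=O(a_N).
\]
\end{theorem}

This contains Theorem 3.2 of GNP, which gives the same rate in probability. Their bandwidth conditions imply that, for each large $N$, $Nh_N^d\geq1$ and
\[
\text{either}\quad (a_Nh_N^{2d})^{-1/(s-1)}\leq a_N^{-1}\quad\text{or}\quad N^{2/s}\leq a_N^{-1}.
\]
The first inequality rearranges to $a_N^{s-2}\leq h_N^{2d}$. The second gives $a_N^{s-2}\leq (Na_N)^{-2}=h_N^d/(N\ln N)\leq h_N^{2d}$. So \eqref{eq:band} holds in both cases.

The proof truncates the outcomes at $1/a_N$. Symmetrization then bounds the deviation of a kernel sum by means of the kernel sum of squared outcomes. Applied to the latter sum, the same bound yields a quadratic inequality for it, and this closes the argument.

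To pass to the regression estimator we need a kernel of sufficiently high order.

\begin{assumption}[\textsc{Kernel, Part B}]\label{a:order}
$\int\|u\|^\beta|K(u)|\,du<\infty$, and $\int p(u)K(u)\,du=p(0)$ for every polynomial $p$ of degree at most $l$.
\end{assumption}

\begin{theorem}\label{thm:nw}
Add Assumption \ref{a:order} and $f_W,g\in\Sigma(\beta,L)$ to the hypotheses of Theorem \ref{thm:upper}. For radii $C_N$ put
\[
\delta_N=\inf_{\|w\|\leq C_N}f_W(w),\qquad G_N=1+\sup_{\|w\|\leq C_N+1}|g(w)|,\qquad a_N^*=a_N+h_N^\beta .
\]
If $\delta_N>0$ and $a_N^*/\delta_N\to0$, then
\[
\sup_{\|w\|\leq C_N}|\hat g_N(w)-g(w)|=O_P\big(G_N\delta_N^{-1}a_N^*\big).
\]
\end{theorem}

If either $g$ or $C_N$ is bounded, then $G_N=O(1)$ and this is the conclusion of Theorem 3.3 of GNP. Their statement omits two conditions on which its proof relies: the finite $\beta$th moment of $K$, in the bias calculation, and boundedness of $g$ on the ball, in the final ratio. \citet{ding} imposes both. We do not claim the rate without the factor $G_N$ for unbounded $g$ on expanding balls.

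With $h_N\asymp(\ln N/N)^{1/(2\beta+d)}$ we get $a_N^*\asymp(\ln N/N)^{\beta/(2\beta+d)}$, the rate in Theorem \ref{thm:lower}(ii). For this bandwidth, \eqref{eq:band} reads $s\geq2+2d/\beta$. GNP also need $Nh_N^{3d/2}/\ln N\to\infty$, which forces $\beta>d/4$ however many moments exist. That restriction is unnecessary.

\section*{Appendix}

Below, $C$ denotes a finite constant that does not depend on $N$ or $w$ and may change between occurrences. We use twice the inequality $e^t\leq1+2t$ for $0\leq t\leq1$.

\subsection*{Proof of Theorem \ref{thm:lower}}

Fix a smooth $\varphi\in\Sigma(\beta,L/2)$ on $\RR^d$ that vanishes outside $(-\frac12,\frac12)^d$ and satisfies $0\leq\varphi\leq\varphi(0)=b$, with $0<b\leq1$. A small multiple of the usual bump function will do. To an open cube with center $z$ and side $h$ attach the bump
\[
k(x)=h^\beta\varphi\big((x-z)/h\big).
\]
This scaling preserves the H\"older constant, so $k\in\Sigma(\beta,L/2)$ and hence $k(x)+k(x')$ lies in $\Sigma(\beta,L)$.

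\begin{lemma}\label{lem:test}
Let $Q_1,\ldots,Q_M$ be disjoint open cubes of side $h$, with centers $z_m$ and bumps $k_m$. Suppose that, for each $m$, the set $S$ contains a point of the form $(z_m,x')$ and
\begin{equation}\label{eq:cond}
\big(\EE\, e^{k_m(X_1)^2}\big)^N\leq M+1 .
\end{equation}
Then every estimator satisfies $\sup_{g\in\Sigma(\beta,L)}\EE_g\|\hat g_N-g\|_S^2\geq b^2h^{2\beta}/16$.
\end{lemma}

\begin{proof}
Let $g_0=0$ and $g_m(x,x')=k_m(x)+k_m(x')$, and write $P_m$ for probability under $g_m$. Replacing every $U_i$ by $U_i+k_m(X_i)$ turns the data generated by $g_0$ into the data generated by $g_m$. Since the $U_i$ are standard normal and independent of everything else, this shift has likelihood ratio
\[
\Lambda_m=\prod_{i=1}^N\exp\big(k_m(X_i)U_i-\tfrac12k_m(X_i)^2\big).
\]
Thus $P_m(A)=\EE_0[\one_A\Lambda_m]$ for every event $A$ determined by the data. Integrating out the $U_i$ gives
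\[
\EE_0[\Lambda_m\Lambda_{m'}]=\big(\EE\, e^{k_m(X_1)k_{m'}(X_1)}\big)^N,
\]
which equals $1$ if $m\neq m'$ and is at most $M+1$ if $m=m'$. The average $\bar\Lambda=M^{-1}\sum_{m=1}^M\Lambda_m$ therefore has
\[
\EE_0\bar\Lambda^2\leq\frac{M(M-1)+M(M+1)}{M^2}=2 .
\]

Put $\delta=bh^\beta/2$, $A=\{\|\hat g_N\|_S\geq\delta\}$ and $\pi=\max_{0\leq m\leq M}P_m(\|\hat g_N-g_m\|_S\geq\delta)$. Then $P_0(A)\leq\pi$. For $m\geq1$ we have $\|g_m\|_S\geq k_m(z_m)=2\delta$, so $P_m(A)\geq1-\pi$. Averaging over $m$ and applying Cauchy--Schwarz,
\[
1-\pi\leq\EE_0[\one_A\bar\Lambda]\leq\sqrt{2\pi}.
\]
This forces $\pi\geq1/4$, so the risk under some $g_m$ is at least $\delta^2/4$.
\end{proof}

If $h\leq1$, then $\EE e^{k_m(X_1)^2}\leq1+2h^{2\beta}P(X_1\in Q_m)$. So \eqref{eq:cond} holds as soon as
\begin{equation}\label{eq:suff}
2Nh^{2\beta}P(X_1\in Q_m)\leq\ln(M+1).
\end{equation}

\subsubsection*{Proof of statement (i)}

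Let $S=\{w\}$ with $w=(x,x')$. Take one cube, centered at $x$, of side $h=(4B_3N)^{-1/(2\beta+d)}$. The left side of \eqref{eq:suff} is at most $2NB_3h^{2\beta+d}=\frac12<\ln2$. The lemma gives (i) with $c_1=b^2(4B_3)^{-2\beta/(2\beta+d)}/16$.

\subsubsection*{Proof of statement (ii)}

Let $\gamma=10\beta+5$, and let $r$ be the least even integer not below $(\gamma N/\ln N)^{1/(2\beta+d)}$. Cut $[0,1]^d$ into $r^d$ cubes of side $h=1/r$. At least half of them have probability at most $2h^d$; keep $M=r^d/2$ of these. The left side of \eqref{eq:suff} is then at most $4Nh^{2\beta+d}\leq(4/\gamma)\ln N$, whereas
\[
\frac{\ln M}{\ln N}\to\frac{d}{2\beta+d}\geq\frac5\gamma .
\]
So the lemma applies to $S=[0,1]^{2d}$ for large $N$, and gives (ii) with $c_2=b^2\gamma^{-2\beta/(2\beta+d)}/16$.

For $S=\RR^{2d}$, fix $N$ and any $h>0$, and take $M=1$. As the cube moves off to infinity its probability tends to zero, so \eqref{eq:cond} eventually holds. The minimax risk is thus at least $b^2h^{2\beta}/16$ for every $h$. \qed

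\subsection*{Note on the constant in Theorem \ref{thm:lower}(i)}

\emph{The dependence on $B_3$ is necessary.} Let $\beta=d=1$ and $w=0$, and let $X_i$ be uniform on $[-\varepsilon,\varepsilon]$. Average $Y_{ij}$ over all pairs among the $m\geq2$ units closest to $0$. Given the regressors, the variance is at most $5/m$ and the bias is at most $L$ times the $m$th smallest $|X_i|$. The risk is therefore at most $5/m+2L^2\varepsilon^2m^2/N^2$. With $m=\lceil(N/\varepsilon)^{2/3}\rceil$, the limit inferior in (i) is at most $(5+2L^2)\varepsilon^{2/3}$, which tends to zero with $\varepsilon$.

\emph{The dependence on $d$ is not.} Use $\varphi(x)=b\,\eta(\|x\|_2^2/d)$, where $\eta$ is smooth, $0\leq\eta\leq1=\eta(0)$, and $\eta=0$ on $[1,\infty)$. A derivative of order $l$ is a sum of terms, whose number is bounded in terms of $l$. Each term is $b\,\eta^{(j)}(\|x\|_2^2/d)$ times at most $l$ factors of the form $2x_i/d$ or $2/d$. On the support $\|x\|_1\leq d$, so each term is bounded and Lipschitz for $\|\cdot\|_\infty$, uniformly in $d$. Hence $b$ can be chosen to depend only on $\beta$ and $L$. The support has volume at most $(2\pi e)^{d/2}<5^d$, and its shape plays no role when $M=1$. Condition \eqref{eq:suff} then holds for $h=cN^{-1/(2\beta+d)}$ with $c=\min\{1/5,(4B_3)^{-1/(2\beta)}\}$. This gives $c_1=b^2c^{2\beta}/16$.

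\subsection*{Proof of Theorem \ref{thm:upper}}

We use the following maximal inequality, which is proved after the theorem.

\begin{lemma}\label{lem:max}
Let $\cG$ be a finite set. For $w\in\cG$ and $i\neq j$, let $Z_{ij}(w)$ be a bounded function of $(X_i,U_i,X_j,U_j,V_{ij})$, and put $\rho_i(w)=\sum_{j\neq i}(|Z_{ij}(w)|+|Z_{ji}(w)|)$. Then
\[
\EE\max_{w\in\cG}\Big|\sum_{i\neq j}\big(Z_{ij}(w)-\EE Z_{ij}(w)\big)\Big|
\leq16\sqrt{2\ln(2|\cG|)}\ \EE\max_{w\in\cG}\Big(\sum_i\rho_i(w)^2\Big)^{1/2}.
\]
\end{lemma}

Write $h=h_N$, $a=a_N$, $n=Nh^d$ and $\kappa_{ij}(w)=K((W_{ij}-w)/h)$, so that $a^2=\ln N/n$. By \eqref{eq:band}, $a\to0$. We may therefore assume that $\ln N\leq n\leq N$, $a\geq N^{-1/2}$ and $h^d\geq1/N$.

\subsubsection*{Truncation and discretization}

Let $\tilde Y_{ij}=Y_{ij}\one(|Y_{ij}|\leq1/a)$, and form $\tilde\Psi_N$ from the $\tilde Y_{ij}$. Since $|Y_{ij}-\tilde Y_{ij}|\leq a^{s-1}|Y_{ij}|^s$, condition \eqref{eq:band} gives
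\[
\EE\sup_w|\hat\Psi_N(w)-\tilde\Psi_N(w)|\leq K_{\max}h^{-2d}a^{s-1}\EE|Y_{12}|^s\leq Ca .
\]
This also bounds $\sup_w|\EE\hat\Psi_N(w)-\EE\tilde\Psi_N(w)|$.

Both $\tilde\Psi_N$ and its mean are Lipschitz with constant $Ca^{-1}h^{-2d-1}\leq CN^{7/2}$. Replacing the ball $\|w\|\leq N^q$ by a grid $\cG$ of mesh $N^{-4}$ thus costs at most $CN^{-1/2}\leq Ca$, and $\ln(2|\cG|)\leq C\ln N$. Because $N(N-1)h^{2d}\geq n^2/2$, it remains to show that
\begin{equation}\label{eq:goal}
\EE\max_{w\in\cG}\Big|\sum_{i\neq j}\big(\kappa_{ij}\tilde Y_{ij}-\EE[\kappa_{ij}\tilde Y_{ij}]\big)\Big|\leq Cn^2a .
\end{equation}

\subsubsection*{The kernel weight carried by one unit}

Let $r_i(w)=\sum_{j\neq i}(|\kappa_{ij}|+|\kappa_{ji}|)$ and $D=\max_{i}\max_{w\in\cG}r_i(w)$. Given $X_i$, the terms of $r_i(w)$ are independent, lie in $[0,2K_{\max}]$, and have mean at most $2B_2B_3h^d$. Hence $\EE\exp(r_i(w)/(2K_{\max}))\leq(1+Ch^d)^N\leq e^{Cn}$. Summing over $i$ and $w$ and using Jensen's inequality,
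\[
\EE D\leq2K_{\max}\big(\ln(N|\cG|)+Cn\big)\leq Cn .
\]

\subsubsection*{The quadratic inequality}

Let $T=\max_{w\in\cG}\sum_{i\neq j}|\kappa_{ij}|\tilde Y_{ij}^2$, a bounded random variable. Consider any array as in Lemma \ref{lem:max} with $|Z_{ij}|\leq|\kappa_{ij}\tilde Y_{ij}|$. By Cauchy--Schwarz,
\[
\rho_i^2\leq r_i\sum_{j\neq i}\big(|\kappa_{ij}|\tilde Y_{ij}^2+|\kappa_{ji}|\tilde Y_{ji}^2\big),
\qquad\text{so that}\qquad\sum_i\rho_i^2\leq2DT .
\]
Since $\EE\sqrt{DT}\leq\sqrt{\EE D\,\EE T}$ and $\sqrt{n\ln N}=na$, the lemma gives
\begin{equation}\label{eq:key}
\EE\max_{w\in\cG}\Big|\sum_{i\neq j}(Z_{ij}-\EE Z_{ij})\Big|\leq Cna\sqrt{\EE T}.
\end{equation}
First take $Z_{ij}=a|\kappa_{ij}|\tilde Y_{ij}^2$, which is allowed because $a|\tilde Y_{ij}|\leq1$. A change of variables shows that $\EE[|\kappa_{ij}|\tilde Y_{ij}^2]\leq B_1B_4h^{2d}$. Dividing \eqref{eq:key} by $a$ therefore yields
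\[
\EE T\leq B_1B_4n^2+Cn\sqrt{\EE T},
\]
whence $\EE T\leq Cn^2$. Now take $Z_{ij}=\kappa_{ij}\tilde Y_{ij}$ in \eqref{eq:key} to obtain \eqref{eq:goal}. \qed

\subsection*{Proof of Lemma \ref{lem:max}}

Let $\|\cdot\|_\cG$ be the maximum norm on $\RR^\cG$ and put $\lambda=\sqrt{2\ln(2|\cG|)}$. For independent bounded vectors $R_i\in\RR^\cG$ and independent random signs $\varepsilon_i$,
\begin{equation}\label{eq:sym}
\EE\Big\|\sum_i(R_i-\EE R_i)\Big\|_\cG\leq2\,\EE\Big\|\sum_i\varepsilon_iR_i\Big\|_\cG
\leq2\lambda\,\EE\max_{w\in\cG}\Big(\sum_iR_i(w)^2\Big)^{1/2}.
\end{equation}
The first step is ordinary symmetrization \citep[Lemma 2.3.6]{vw}. The second is the bound on a maximum of sub-Gaussian variables \citep[Section 2.5]{blm}, applied conditionally on the $R_i$.

Assign each unit to a set $I$ or to its complement $J$ by a fair coin toss. An ordered pair falls in $I\times J$ with probability $1/4$. By Jensen's inequality, it suffices to bound $4\,\EE\|F-\EE F\|_\cG$ for each fixed split, where $F=\sum_{i\in I,\,j\in J}Z_{ij}$.

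Let $\EE_I$ and $\EE_J$ denote conditional expectation given the $(X_i,U_i)$ of the units in $I$ and in $J$, respectively. These two groups are independent, so $\EE_J\EE_IF=\EE F$ and
\[
F-\EE F=(F-\EE_JF)+\EE_J(F-\EE_IF).
\]
Therefore $\EE\|F-\EE F\|_\cG\leq\EE\|F-\EE_JF\|_\cG+\EE\|F-\EE_IF\|_\cG$. Given the units in $J$, the row sums $R_i=\sum_{j\in J}Z_{ij}$, $i\in I$, are independent, and $|R_i(w)|\leq\rho_i(w)$. By \eqref{eq:sym}, applied conditionally, the first term is at most $2\lambda\,\EE\max_w(\sum_i\rho_i(w)^2)^{1/2}$. Column sums give the same bound for the second. \qed

\subsection*{Proof of Theorem \ref{thm:nw}}

Put $\Psi=gf_W$. We have $f_W\leq B_3^2$ and, since $g^2f_W\leq B_4$, also $|\Psi|\leq B_3B_4^{1/2}$.

We begin with the bias. Fix $\|w\|\leq C_N$. The Taylor polynomials $p_g(v)$ and $p_f(v)$ of degree $l$ approximate $g(w+v)$ and $f_W(w+v)$ to within $C\|v\|^\beta$. On $\|v\|\leq1$ they are therefore bounded by $CG_N$ and $C$, respectively. So are their coefficients, because all norms on polynomials of degree at most $l$ are equivalent. Let $p$ be the product $p_gp_f$ with the terms of degree above $l$ removed. Then $p(0)=\Psi(w)$ and
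\[
|\Psi(w+v)-p(v)|\leq CG_N\|v\|^\beta\qquad\text{for all }v.
\]
For $\|v\|\leq1$ this holds because the removed terms have degree at least $l+1\geq\beta$. For $\|v\|>1$ it holds because $\Psi$ is bounded and $|p(v)|\leq CG_N\|v\|^l$. By Assumption \ref{a:order},
\[
\big|\EE\hat\Psi_N(w)-\Psi(w)\big|=\Big|\int K(u)\big(\Psi(w+h_Nu)-p(h_Nu)\big)\,du\Big|\leq CG_Nh_N^\beta .
\]
In the same way, $|\EE\hat f_N(w)-f_W(w)|\leq Ch_N^\beta$.

As $f_W$ integrates to one, $\delta_NC_N^{2d}\leq C$. For large $N$ we also have $\delta_N\geq a_N\geq N^{-1/2}$, and hence $C_N\leq N$. Theorem \ref{thm:upper}, applied to the outcomes $Y_{ij}$ and to the constant outcome $1$, now shows that
\[
\hat\Psi_N-\Psi=O_P(G_Na_N^*),\qquad\hat f_N-f_W=O_P(a_N^*),
\]
uniformly on the ball. In particular $\hat f_N\geq\delta_N/2$ there, with probability tending to one. The result follows from the identity
\[
\hat g_N-g=\frac{(\hat\Psi_N-\Psi)-g\,(\hat f_N-f_W)}{\hat f_N}. \qquad\qed
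\]

\end{document}
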